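\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Connectedness of fibers: arbitrary singular points]{Connectedness of fibers of complexity one integrable systems: arbitrary singular points}
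\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sepe and Tolman determined when an integrable system that extends a complexity one torus action has connected fibers and simply connected reduced spaces. They assume that the moment map of the torus is proper and that each tall singular point is non-degenerate or ephemeral. We remove the second assumption and weaken the first. The only obstruction is a ``saddle'', a component of the critical set on a reduced space whose first critical group is non-zero, and it is enough to exclude saddles over a dense set of moment values. We also characterize connectedness of the fibers in every genus. Finally, we show that every complexity one space with a proper moment map extends to an integrable system with connected fibers, and that from dimension eight onwards this cannot always be done with non-degenerate and ephemeral tall singular points alone.
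\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $T$ be a torus of dimension $n-1$, and let $\ft$ be its Lie algebra. Building on the connectedness theorems for torus actions \cite{At,GS2,LMTW} and for semitoric systems \cite{VN,Wa}, Sepe and Tolman \cite{ST1,ST2} study the fibers of integrable systems with $n$ degrees of freedom under two assumptions:
\begin{enumerate}[label=(\Alph*),ref=(\Alph*)]
\item\label{A} the first $n-1$ components form a proper moment map for an effective $T$-action, and
\item\label{B} each tall singular point is non-degenerate or ephemeral.
\end{enumerate}
Assumption \ref{B} excludes, for example, period-doubling bifurcations. On some manifolds it excludes every system with connected fibers; see Theorem~\ref{thm:obstruction}. The aim of this paper is to do without \ref{B}, and to find exactly which singularities are compatible with connected fibers. In dimension four, this problem was posed by Pelayo and V\~u Ng\d{o}c \cite{PV}.

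We use the terminology of \cite{ST2}. A {\bf complexity one $T$-space} $(M,\omega,\Phi)$ consists of a connected symplectic $2n$-manifold with an effective Hamiltonian $T$-action and a moment map $\Phi\colon M\to\ft^*$. Let $g\colon M\to\R$ be a smooth invariant function with complete Hamiltonian flow. If $f:=(\Phi,g)$ is regular on a dense set, we call $f$ an {\bf integrable system extending} $(M,\omega,\Phi)$. A singular point of $f$ is {\bf non-degenerate} if its linearization splits into elliptic, hyperbolic and focus-focus blocks \cite[Definition 1.2]{ST2}. It has {\bf purely elliptic type} if only elliptic blocks occur; regular points are also given this type.

For $\beta\in\ft^*$, write $\Sigma_\beta:=\Phi^{-1}(\beta)/T$ for the {\bf reduced space} and $g_\beta\colon\Sigma_\beta\to\R$ for the function induced by $g$. A point of $M$ is {\bf short} if its orbit is isolated in its reduced space; the other points are {\bf tall}.

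Let $p\in M$ have stabilizer $H$, of dimension $h$. The local normal form theorem \cite{GS1,Ma} identifies an invariant neighborhood of $p$ with a neighborhood of $[1,0,0]$ in a {\bf local model}
\[
Y=T\times_H(\fh^\circ\times\C^{h+1}).
\]
Here $H$ acts on $\C^{h+1}$ as a subgroup of $(S^1)^{h+1}$ with weights $\eta_0,\dots,\eta_h$, and $\Phi-\Phi(p)$ becomes $\Phi_Y([t,\alpha,z])=\alpha+\frac12\sum_j\eta_j|z_j|^2$. The point $p$ is tall exactly when this subgroup is the kernel of a monomial $P(z)=\prod_jz_j^{\xi_j}$ with non-negative exponents. One calls $P$ the {\bf defining monomial} and $N:=\sum_j\xi_j$ its {\bf degree}. The Taylor polynomials at $0$ of $z\mapsto g([1,0,z])-g(p)$ induce functions on $\Phi_Y^{-1}(0)/T$. A tall point with $N>1$ is {\bf ephemeral} if the one of degree $N-1$ vanishes identically, while the one of degree $N$ has zero set homeomorphic to $\R$.

Our starting point is the following theorem.

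\begin{Theorem}[{\cite[Theorem 1.13]{ST2}}]\label{thm:ST}
Suppose that the integrable system $f=(\Phi,g)$ satisfies \ref{A} and \ref{B}. Then all fibers of $f$ are connected and all reduced spaces are simply connected if and only if no tall non-degenerate singular point has a hyperbolic block and connected $T$-stabilizer.
\end{Theorem}

Ephemeral points were introduced because many complexity one spaces have no non-degenerate extension with connected fibers \cite[Theorem 1.3]{ST2}. Our first result shows that the difficulty remains after they are admitted.

\begin{Theorem}\label{thm:obstruction}
For each $n\geq4$ there is a compact complexity one $T$-space of dimension $2n$, whose non-empty reduced spaces are spheres, with the following property. Every integrable system that extends it and has connected fibers has a tall singular point that is neither non-degenerate nor ephemeral.
\end{Theorem}

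We therefore allow arbitrary singular points. We also replace \ref{A} by
\begin{enumerate}[label=(A$'$),ref=(A$'$)]
\item\label{P} the map $f$ is proper and the fibers of $\Phi$ are connected.
\end{enumerate}
This condition, which also appears in \cite{ST1}, follows from \ref{A} by \cite{LMTW}. It covers further systems, such as the spherical pendulum. Under \ref{P}, a non-empty reduced space is a point or a connected oriented surface. We say that it has {\bf genus zero} if it contains no one-holed torus; under \ref{A} this means that it is simply connected. The empty set counts as connected and of genus zero.

As in \cite{ST1}, we say that $p$ is a {\bf critical point of $g$ modulo $\Phi$} if $\ker D_p\Phi\subseteq\ker D_pg$. Let $Z_\beta\subseteq\Sigma_\beta$ be the set of orbits of such points, the {\bf critical orbits}. A {\bf critical component} is a connected component of some $Z_\beta$. Under \ref{P}, it is compact and lies in a level set of $g_\beta$; see Lemma~\ref{lem:Z}.

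\begin{Definition}\label{def:saddle}
A critical component $K\subseteq g_\beta^{-1}(c)$ is a {\bf saddle} if
\[
\cH^1(K):=\varinjlim_{U}H^1\big(U,\,U\cap\{g_\beta<c\};\R\big)\neq0,
\]
where $U$ runs over the open neighborhoods of $K$ in $\Sigma_\beta$.
\end{Definition}

\begin{Example}
If $K$ is a single orbit, then it is a saddle exactly if $\{g_\beta<c\}$ is locally disconnected at $K$. A tall non-degenerate or ephemeral point gives a saddle exactly if it is one of the hyperbolic points excluded in Theorem~\ref{thm:ST}; see Proposition~\ref{prop:nondeg}. Proposition~\ref{prop:jets} gives a test by Taylor polynomials that applies to degenerate points of any order.
\end{Example}

\begin{Example}
Let $K$ be a circle near which $g_\beta=c\pm y^k$, where $y$ is a transverse coordinate and $k\geq2$. Then $K$ is a saddle exactly if $k$ is even. In contrast, if $K$ is an embedded arc and $g_\beta>c$ at all nearby points off $K$, then $K$ is not a saddle.
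\end{Example}

Our main theorem makes no assumption on the singular points.

\begin{Theorem}\label{thm:main}
Let $f=(\Phi,g)$ be an integrable system that extends a complexity one $T$-space and satisfies \ref{P}. Then the following conditions are equivalent:
\begin{enumerate}
\item\label{m1} No reduced space contains a saddle.
\item\label{m2} For a dense set of $\beta\in\ft^*$, the space $\Sigma_\beta$ contains no saddle.
\item\label{m3} Every fiber of $f$ is connected and every reduced space has genus zero.
\end{enumerate}
\end{Theorem}

In \eqref{m2} one may use only regular values of $\Phi$. So nothing has to be checked at a point whose stabilizer has positive dimension, however degenerate that point is. The criterion of Theorem~\ref{thm:ST} itself also survives under a much weaker hypothesis.

\begin{Corollary}\label{cor:dense}
Let $f$ be as in Theorem~\ref{thm:main}. Suppose that, for some dense set $D\subseteq\ft^*$, each tall singular point in $\Phi^{-1}(D)$ is non-degenerate or ephemeral. Then \eqref{m3} holds if and only if no tall non-degenerate singular point has a hyperbolic block and connected $T$-stabilizer. It is enough to check this on $\Phi^{-1}(D)$.
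\end{Corollary}

Theorem~\ref{thm:ST} is the case in which $\Phi$ is proper and $D=\ft^*$. When $\Phi$ is proper, the hypothesis of Corollary~\ref{cor:dense} holds for a generic invariant function $g$; see Remark~\ref{rmk:generic}.

\begin{Remark}
Theorem~\ref{thm:main} is sharp in two respects. First, critical components cannot be replaced by points: no condition on the germs of $f$ along individual $T$-orbits is equivalent to \eqref{m3}, even for real analytic systems; see Proposition~\ref{prop:pointwise}. Second, there is no local criterion if two functions are adjoined to $\Phi$ instead of one. Indeed, compose the moment map of a toric four-manifold with a non-injective immersion of its polygon into $\R^2$. This disconnects a fiber, but near each component of a fiber it is only a change of coordinates on the target; cf.\ \cite[Example 4.10]{PRV}.
\end{Remark}

In positive genus the fibers may be connected although saddles are present. Connectedness is then decided along the {\bf leaves}, that is, the components of the level sets of the functions $g_\beta$. We call a leaf at level $c$ {\bf unbranched} if it has arbitrarily small open neighborhoods $U\subseteq\Sigma_\beta$ for which both $U\cap\{g_\beta<c\}$ and $U\cap\{g_\beta>c\}$ are connected. The next result needs no genericity assumption; compare \cite[Proposition 5.6]{ST2}.

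\begin{Theorem}\label{thm:genus}
Let $f$ be as in Theorem~\ref{thm:main}. Then the following conditions are equivalent:
\begin{enumerate}
\item\label{g1} Every fiber of $f$ is connected.
\item\label{g2} Every regular fiber of $f$ is connected.
\item\label{g3} For a dense set of $\beta\in\ft^*$, every leaf in $\Sigma_\beta$ is unbranched.
\end{enumerate}
\end{Theorem}

Finally, once all singular points are allowed, the obstructions of \cite[Theorem 1.3]{ST2} and Theorem~\ref{thm:obstruction} disappear.

\begin{Theorem}\label{thm:existence}
Every complexity one $T$-space with a proper moment map extends to an integrable system that has connected fibers and only finitely many critical orbits in each reduced space.
\end{Theorem}

In particular, such a space has an extension without saddles exactly if its reduced spaces are simply connected. We do not decide whether Theorem~\ref{thm:obstruction} has an analogue for $n\leq3$.

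Several other results are close to ours. In dimension four, Pelayo, Ratiu and V\~u Ng\d{o}c \cite{PRV} and Si \cite{Si} prove connectedness without a circle action, for non-degenerate systems with no hyperbolic blocks and under hypotheses on the image. The passage from regular fibers to all fibers occurs in \cite[Lemma 4.6]{PRV}, assuming that the critical values do not locally separate the regular values. Hohloch and Palmer \cite{HP} extend every Hamiltonian circle action on a compact four-manifold to a system with mild degeneracies, whose fibers are allowed to be disconnected.

Like \cite{ST1,ST2}, we study $g$ on one reduced surface at a time. However, we do not try to make $g_\beta$ a Morse function. We use the following facts instead:
\begin{enumerate}[label=(\roman*)]
\item the groups $\cH^1(K)$ play the part of critical points of index $1$, whatever the critical set looks like; and
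\item connectedness of the fibers passes from a dense set of reduced spaces to all of them.
\end{enumerate}
The tools behind these facts are classical. The groups $\cH^1(K)$ are a version of the critical groups of Morse theory \cite{Ch}, and one-point saddles correspond to Hofer's points of mountain pass type \cite{Ho}. The proof of Lemma~\ref{lem:morse} follows the pattern of the microlocal Morse lemma \cite{KS}. The argument for (ii) is modeled on the theory of limits of monotone maps \cite{Wh}.

\subsection*{Structure of the paper}
Section~\ref{sec:reduced} reviews the local structure of $M/T$ and establishes (ii). Section~\ref{sec:morse} treats a single reduced space and establishes (i). In Section~\ref{sec:isolated} we determine when an isolated critical orbit is a saddle. Theorems~\ref{thm:main} and~\ref{thm:genus} and Corollary~\ref{cor:dense} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. Section~\ref{sec:examples} contains examples, including those of Theorem~\ref{thm:obstruction}.

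\section{Families of reduced spaces}\label{sec:reduced}

In this section we recall what is known about the quotient $M/T$, and use it to compare nearby reduced spaces; see Proposition~\ref{prop:limit}. Let $\Phibar$ and $\overline f$ denote the maps induced on $M/T$. Since $T$ is connected, $f^{-1}(\beta,c)$ is connected exactly if $g_\beta^{-1}(c)$ is.

An orbit is {\bf exceptional} if it is short, or if it is tall and its defining monomial has degree $N>1$. The smooth functions on $M/T$ are, by definition, the invariant smooth functions on $M$. Parts (1) and (2) of the next lemma are due to Karshon and Tolman \cite[Sections 5--7]{KT1}; see also \cite[Lemmas 2.9 and 2.10]{ST1}. Part (3) is contained in \cite[Lemmas 3.3 and 3.4]{ST1}.

\begin{Lemma}\label{lem:local}
Let $Y$ be the local model of a tall point, with defining monomial $P$.
\begin{enumerate}
\item The cone $\Phi_Y(Y)$ is linearly isomorphic to $\R^k\times[0,\infty)^{n-1-k}$ for some $k$, and $(\Phi_Y,P)$ induces a homeomorphism
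\[
Y/T\to\Phi_Y(Y)\times\C.
\]
\item The exceptional orbits form a closed subset of $\{P=0\}$. On their complement this homeomorphism is a diffeomorphism onto its image.
\end{enumerate}
Moreover, in an integrable system extending a complexity one $T$-space:
\begin{enumerate}[resume]
\item Every exceptional orbit is critical. A non-exceptional orbit in $\Sigma_\beta$ is critical exactly if it is a critical point of the smooth function $g_\beta$. A point whose orbit is not critical has purely elliptic type.
\end{enumerate}
\end{Lemma}

Suppose that $\Sigma_\beta$ is connected and has more than one point. Then all its orbits are tall, so it is a topological surface, and the exceptional orbits form a closed discrete subset. The complement of this subset is a smooth surface with a reduced symplectic form. Hence $\Sigma_\beta$ is oriented.

\begin{Lemma}\label{lem:Z}
Assume \ref{P}, and let $\Sigma_\beta$ be a surface. Then $g_\beta$ is proper, $Z_\beta$ is closed, $g_\beta$ is a smooth submersion on $\Sigma_\beta\smallsetminus Z_\beta$, and $g_\beta(Z_\beta)$ has measure zero. Each critical component is compact and lies in a level set.
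\end{Lemma}

\begin{proof}
Properness follows from that of $f$. By Lemma~\ref{lem:local}, $Z_\beta$ consists of the countably many exceptional orbits and the critical points of $g_\beta$ on their complement. Together with Sard's theorem, this gives the next three claims. A connected subset of $\R$ of measure zero is a point, which gives the last one.
\end{proof}

The next lemma is Ehresmann's theorem in the charts of Lemma~\ref{lem:local}; compare \cite[Proposition 1.2]{KT2}.

\begin{Lemma}\label{lem:product}
Let $\Sigma_\beta$ be connected, with more than one point. There are a smooth structure on $\Sigma_\beta$ and a convex cone $C\subseteq\ft^*$, with vertex $\beta$ and non-empty interior, such that the following holds. For each relatively compact open set $O\subseteq\Sigma_\beta$ there are a neighborhood $U$ of $\beta$ in $C$ and an open embedding
\[
e\colon U\times O\to M/T,\qquad \Phibar(e(\beta',x))=\beta',\qquad e(\beta,x)=x,
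\]
which is a diffeomorphism away from the exceptional orbits.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:local}, each $x\in\Sigma_\beta$ has a neighborhood in $M/T$ that $(\Phibar,P)$ maps homeomorphically onto an open subset of $C_x\times\C$, where $C_x=\beta+\Phi_Y(Y)$. The cone $C_x$ is determined by the images under $\Phibar$ of small neighborhoods of $x$. So it is locally constant in $x$, and hence is a single cone $C$.

Shrink these charts so that those centered at distinct exceptional orbits are disjoint, and the others contain no exceptional orbit. Then no overlap contains an exceptional orbit, so the transition maps are smooth. The charts thus make a neighborhood of $\Sigma_\beta$ into a manifold with corners, on which $\Phibar$ is locally the projection $C\times\C\to C$.

Choose affine coordinates $t_i$ centered at $\beta$ in which $C$ is a product of lines and half-lines. Using a partition of unity, lift each $\partial/\partial t_i$ to a vector field $v_i$. Define $e(t,x)$ by flowing from $x$ along $v_1$ for time $t_1$, then along $v_2$ for time $t_2$, and so on. Since $\overline O$ is compact, this is defined for all small $t\in C$. The reverse flows give the inverse.
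\end{proof}

If $\Phi$ is proper, we may take $O=\Sigma_\beta$. The image of $e$ then contains the preimage of a neighborhood of $\beta$. After shrinking, $U$ is open in $\Phi(M)$ and $e$ is a trivialization of $\Phibar$ over $U$.

\begin{Lemma}\label{lem:interval}
Let $u$ be a proper continuous function on a connected surface $\Sigma$. If $u^{-1}(c)$ is connected for a dense set of $c\in\R$, then $u^{-1}(I)$ is connected for every interval $I$. In particular, every fiber of $u$ is connected.
\end{Lemma}

\begin{proof}
Let $a<b$ belong to the dense set, and write $u^{-1}([a,b])$ as a disjoint union of two closed sets. Each of $u^{-1}(a)$ and $u^{-1}(b)$ lies in one of the two. Adjoining $\{u\leq a\}$ and $\{u\geq b\}$ accordingly splits $\Sigma$ into two disjoint closed sets, one of which must be empty. Hence $u^{-1}([a,b])$ is connected.

Any compact interval or point is a decreasing intersection of such intervals, and a decreasing intersection of compact connected sets is connected. Any interval is an increasing union of compact ones.
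\end{proof}

\begin{Proposition}\label{prop:limit}
Assume \ref{P}, and let $D\subseteq\ft^*$ be dense.
\begin{enumerate}
\item If $g_\beta$ has connected fibers for all $\beta\in D$, then it does for all $\beta$.
\item If $\Sigma_\beta$ has genus zero for all $\beta\in D$, then it does for all $\beta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may fix $\beta$ such that $\Sigma_\beta$ is a surface. Let $C$ be the cone of Lemma~\ref{lem:product}. It is the closure of its interior, so there are $\beta_k\in D\cap C$ converging to $\beta$.

Suppose that $g_\beta^{-1}(c)$ is disconnected. Being compact, it is covered by two disjoint open subsets $V_1,V_2$ of $M/T$ that both meet it, say in $x_1$ and $x_2$. Apply Lemma~\ref{lem:product} to a set $O$ containing both points. For large $k$, put $x_{i,k}:=e(\beta_k,x_i)$, and let $I_k$ be the closed interval with endpoints $g_{\beta_k}(x_{1,k})$ and $g_{\beta_k}(x_{2,k})$. Then $x_{i,k}\to x_i$ and the intervals $I_k$ shrink to $c$.

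By Lemma~\ref{lem:interval}, the set $\overline f^{\,-1}(\{\beta_k\}\times I_k)$ is connected. For large $k$ it meets both $V_1$ and $V_2$. It also lies in $V_1\cup V_2$, because $\overline f$ is proper. This contradiction proves (1).

If $\Sigma_\beta$ contains a one-holed torus, choose $O$ to contain it. Then $e(\beta_k,\cdot)$ embeds it in $\Sigma_{\beta_k}$ for large $k$. This proves (2).
\end{proof}

\section{Morse theory without non-degeneracy}\label{sec:morse}

In this section we prove the counterparts of Theorems~\ref{thm:main} and~\ref{thm:genus} for one reduced space; see Propositions~\ref{prop:surface} and~\ref{prop:leaves}. Assume \ref{P} and fix $\beta$ such that $\Sigma:=\Sigma_\beta$ is a surface. Write
\[
u:=g_\beta,\qquad Z:=Z_\beta,\qquad S_t:=\{u<t\}.
\]
We call $c$ a regular value if $c\notin u(Z)$; such values are dense by Lemma~\ref{lem:Z}. Homology and cohomology are singular, with real coefficients.

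For a compact set $A\subseteq u^{-1}(c)$, let
\[
\cH^k(A):=\varinjlim_{U\supseteq A}H^k(U,U\cap S_c),
\]
the limit being over open sets. These groups have two formal properties. First, since direct limits are exact, two compact sets $A,A'\subseteq u^{-1}(c)$ give a Mayer--Vietoris sequence
\[
\cdots\to\cH^k(A\cup A')\to\cH^k(A)\oplus\cH^k(A')\to\cH^k(A\cap A')\to\cdots.
\]
Second, if $A$ is the intersection of a downward directed family of compact sets $A_i$, then $\cH^k(A)=\varinjlim\cH^k(A_i)$. Indeed, each neighborhood of $A$ contains some $A_i$.

\begin{Lemma}\label{lem:localize}
The level $u^{-1}(c)$ contains no saddle if and only if
\[
\varinjlim_{t\downarrow c}H^1(S_t,S_c)=0.
\]
\end{Lemma}

\begin{proof}
Put $L:=u^{-1}(c)$ and $Z_c:=Z\cap L$. Since $u$ is proper, the sets $\{|u-c|<\epsilon\}$ are cofinal among the neighborhoods of $L$. By excision, the limit in the statement is $\cH^1(L)$.

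We claim that $\cH^*(A)=0$ for every compact $A\subseteq L\smallsetminus Z$. First let $A$ lie in a chart whose second coordinate is $u-c$. It then has cofinal neighborhoods of the form $O\times(-\epsilon,\epsilon)$, and each is homotopy equivalent, by inclusion, to its part $O\times(-\epsilon,0)$. In general $A$ is a finite union of such sets, and the claim follows by induction from the Mayer--Vietoris sequence.

Let $A$ be a compact neighborhood of $Z_c$ in $L$, and let $A'$ be the closure of $L\smallsetminus A$. The claim applies to $A'$ and to $A\cap A'$, so restriction gives $\cH^1(L)\cong\cH^1(A)$. Letting $A$ shrink, we obtain $\cH^1(L)\cong\cH^1(Z_c)$.

The critical components at level $c$ are the components of the compact space $Z_c$. Each such component $K$ is the intersection of the open and closed subsets $A\subseteq Z_c$ that contain it. For each of these,
\[
\cH^1(Z_c)=\cH^1(A)\oplus\cH^1(Z_c\smallsetminus A).
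\]
Hence $\cH^1(Z_c)\to\cH^1(K)$ is onto, and $\cH^1(Z_c)=0$ implies that there is no saddle in $L$.

Conversely, suppose that every $\cH^1(K)$ vanishes, and let $\alpha\in\cH^1(Z_c)$. Each $K$ lies in an open and closed set on which $\alpha$ restricts to zero. Finitely many of these sets cover $Z_c$, and we may make them disjoint. Hence $\alpha=0$.
\end{proof}

\begin{Lemma}\label{lem:morse}
The surface $\Sigma$ contains no saddle if and only if $H^1(S_b,S_a)=0$ for all regular values $a<b$.
\end{Lemma}

\begin{proof}
Suppose that there is no saddle, and let $\alpha\in H^1(S_b,S_a)$. Let $c$ be the supremum of those $t\in[a,b]$ for which $\alpha$ restricts to zero on $(S_t,S_a)$. Over a field, a class vanishes if it vanishes on all cycles, and cycles have compact support. So $\alpha$ restricts to zero on $(S_c,S_a)$.

If $c<b$, the sequence of the triple shows that $\alpha$ comes from a class in $H^1(S_b,S_c)$. By Lemma~\ref{lem:localize}, that class vanishes on $(S_t,S_c)$ for some $t\in(c,b]$. Then $\alpha$ vanishes on $(S_t,S_a)$, contrary to the choice of $c$. Thus $c=b$ and $\alpha=0$.

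For the converse, let $c\in\R$ be arbitrary and let $b>c$ be regular. Every relative $1$-cycle of $(S_b,S_c)$ is a relative cycle of $(S_b,S_a)$ for some regular $a<c$. Hence $H_1(S_b,S_c)=0$, and so $H^1(S_b,S_c)=0$. Now let $b\downarrow c$ and apply Lemma~\ref{lem:localize}.
\end{proof}

\begin{Proposition}\label{prop:surface}
The surface $\Sigma$ contains no saddle if and only if it has genus zero and every fiber of $u$ is connected.
\end{Proposition}

\begin{proof}
For regular values $a<b$, the set $W:=u^{-1}([a,b])$ is a compact oriented surface with boundary. Collars of the two regular levels give
\[
H^1(S_b,S_a)\cong H^1(W,u^{-1}(a)).
\]
Consider a component of $W$ of genus $\gamma$, with $k_-$ boundary circles at level $a$ and $k_+$ at level $b$. Its relative Euler characteristic is $2-2\gamma-k_--k_+$. Its relative $H^0$ is one-dimensional if $k_-=0$ and is zero otherwise. By Lefschetz duality, the same holds for its relative $H^2$ with $k_+$ in place of $k_-$. Its relative $H^1$ therefore has dimension
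\[
2\gamma+\max(k_--1,0)+\max(k_+-1,0).
\]
By Lemma~\ref{lem:morse}, the absence of saddles is thus equivalent to:
\begin{itemize}
\item[$(*)$] for all regular $a<b$, each component of $u^{-1}([a,b])$ has genus zero and at most one boundary circle at each of the levels $a$, $b$.
\end{itemize}
Clearly $(*)$ holds if $\Sigma$ has genus zero and $u$ has connected fibers.

Conversely, assume $(*)$. Each compact connected subset of $\Sigma$ lies in one of these components, so $\Sigma$ has genus zero. Let $c$ be regular, and let $\Gamma$ and $\Gamma'$ be components of $u^{-1}(c)$. They lie in a single component of $u^{-1}([a,b])$ for suitable regular values $a<c<b$. Let $W_-$ and $W_+$ be the components of $u^{-1}([a,c])$ and $u^{-1}([c,b])$ that contain $\Gamma$. By $(*)$, each meets level $c$ only in $\Gamma$. Hence $W_-\cup W_+$ is open and closed in $u^{-1}([a,b])$. It therefore contains $\Gamma'$, and so $\Gamma'=\Gamma$. Thus all regular levels are connected, and Lemma~\ref{lem:interval} completes the proof.
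\end{proof}

\begin{Proposition}\label{prop:leaves}
Every fiber of $u$ is connected if and only if every leaf in $\Sigma$ is unbranched.
\end{Proposition}

\begin{proof}
If the fibers are connected, then by Lemma~\ref{lem:interval} the neighborhoods $\{|u-c|<\epsilon\}$ show that the leaf $u^{-1}(c)$ is unbranched.

Conversely, assume that every leaf is unbranched, and let $-\infty\leq a<b<\infty$. We claim that if two points of $\{a<u<b\}$ can be joined by a path in $\{u>a\}$, then they can be joined in $\{a<u<b\}$. Suppose not, and let $c\geq b$ be the infimum of those $t$ for which they can be joined in $\{a<u<t\}$. Since paths are compact, they cannot be joined in $\{a<u<c\}$.

Each leaf at level $c$ has an open neighborhood in $\{u>a\}$ whose intersection with $S_c$ is connected. Each is also an intersection of open and closed subsets of the compact set $u^{-1}(c)$. So we can cover $u^{-1}(c)$ by finitely many disjoint open sets $V_i$, where $V_i$ lies in an open set $U_i\subseteq\{u>a\}$ with $U_i\cap S_c$ connected. By properness, the $V_i$ cover $u^{-1}([c,t])$ for some $t>c$.

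Join the two points by a path in $\{a<u<t\}$. The times at which $u\geq c$ are covered by finitely many disjoint closed intervals, each mapped into a single $V_i$ and with its endpoints mapped into $S_c$. On each of these, replace the path by one in $U_i\cap S_c$. The new path lies in $\{a<u<c\}$. This contradiction proves the claim.

The claim also holds for $-u$. Its case $a=-\infty$ then shows that all strict superlevel sets of $u$ are connected. By the claim for $u$, each set $\{a<u<b\}$ is connected. A fiber of $u$ is a decreasing intersection of compact closures of such sets, so it is connected.
\end{proof}

\section{Isolated critical orbits}\label{sec:isolated}

In this section we make Definition~\ref{def:saddle} explicit for isolated critical orbits, continuing to assume \ref{P}. Let $p$ be tall, and suppose that $\{[p]\}$ is a critical component in $g_\beta^{-1}(c)$. We may compute $\cH^1$ using open discs $U$ around $[p]$. The sequence of the pair then gives
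\begin{equation}\label{eq:point}
\cH^1(\{[p]\})=\varinjlim_U\widetilde H^0\big(U\cap\{g_\beta<c\}\big),
\end{equation}
where $\widetilde H^0(\emptyset)=0$.

\begin{Proposition}\label{prop:nondeg}
Let $p\in\Phi^{-1}(\beta)$ be a tall critical point of $g$ modulo $\Phi$ that is non-degenerate or ephemeral. Then $[p]$ is isolated in $Z_\beta$. It is a saddle exactly if $p$ is non-degenerate with a hyperbolic block and connected $T$-stabilizer.
\end{Proposition}

\begin{proof}
By \cite[Corollary 3.5]{ST2}, exactly one of three cases occurs: $p$ has purely elliptic type; $p$ is non-degenerate with a hyperbolic block and connected $T$-stabilizer; or $p$ is ephemeral. By \cite[Propositions 3.2, 3.3 and 4.2]{ST2}, the surface $\Sigma_\beta$ has a topological chart centered at $[p]$, which is a diffeomorphism away from $[p]$, in which $g_\beta-g(p)$ equals
\[
\pm(x^2+y^2),\qquad x^2-y^2,\qquad\text{or}\qquad y,
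\]
respectively. So $[p]$ is isolated in $Z_\beta$ by Lemma~\ref{lem:local}. The group \eqref{eq:point} is non-zero only in the second case.
\end{proof}

For more degenerate points, we pass to a branched cover of the reduced space. Let $Y$ be the local model of a tall point $p$, with defining monomial $\prod_jz_j^{\xi_j}$ of degree $N$. Define
\[
\iota\colon\C\to Y,\qquad\iota(w):=\big[1,0,(\sqrt{\xi_0}\,w,\dots,\sqrt{\xi_h}\,w)\big].
\]
Since $\sum_j\xi_j\eta_j=0$, this map takes values in $\Phi_Y^{-1}(0)$. Moreover, $P(\iota(w))$ is a positive multiple of $w^N$. By Lemma~\ref{lem:local}, $\iota$ induces a homeomorphism $\C/\Z_N\to\Phi_Y^{-1}(0)/T$. Thus $g\circ\iota$ is a smooth $\Z_N$-invariant function near $0$.

\begin{Proposition}\label{prop:jets}
Let $p\in\Phi^{-1}(\beta)$ be a tall critical point of $g$ modulo $\Phi$. Suppose that
\[
g(\iota(w))=g(p)+q(w)+O(|w|^{\ell+1}),
\]
where $q$ is a homogeneous real polynomial of degree $\ell\geq1$ with only simple zeros on the unit circle. Then these zeros number $2mN$ for some integer $m\geq0$, the orbit $[p]$ is isolated in $Z_\beta$, and it is a saddle exactly if $m\geq2$. In particular, it is not a saddle if $\ell<2N$.
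\end{Proposition}

\begin{proof}
The polynomial $q$ is $\Z_N$-invariant and changes sign at each zero, which gives the count. Write
\[
g(\iota(re^{i\theta}))-g(p)=r^\ell v(r,\theta),
\]
where $v$ is smooth up to $r=0$ and $v(0,\theta)=q(e^{i\theta})$. At a critical point of $g\circ\iota$ with $r>0$ we have $\partial_\theta v=0$ and $\ell v+r\partial_rv=0$. As the zeros of $v(0,\cdot)$ are simple, there is no such point with $r$ small. Since $\iota$ is tangent to $\ker D\Phi$, the orbit $[p]$ is isolated in $Z_\beta$.

By the implicit function theorem, the zero set of $v$ for small $r$ consists of $2mN$ disjoint graphs $\theta=\theta_j(r)$, across which $v$ changes sign. If $m\geq1$, then $\{g_\beta<g(p)\}$ meets each small round disc in $\C/\Z_N$ in $m$ sectors, and the group \eqref{eq:point} has dimension $m-1$. If $m=0$, this intersection is empty or a punctured disc, and the group vanishes. Finally, $q$ has at most $2\ell$ zeros on the circle, so $mN\leq\ell$.
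\end{proof}

\begin{Remark}
Ephemeral points are the case $\ell=N>1$, $m=1$. Indeed, an invariant $q$ of degree $N$ has the form $\operatorname{Re}(aw^N)+b|w|^N$, and its zero set in $\C/\Z_N$ is homeomorphic to $\R$ exactly if $|a|>|b|$. The inequality $\ell<2N$ also explains the role of the stabilizer in Theorem~\ref{thm:ST}: a quadratic $q$ as above can give a saddle only if $N=1$.
\end{Remark}

\section{Proofs of the main results}\label{sec:proofs}

In this section we deduce Theorems~\ref{thm:main} and~\ref{thm:genus} and Corollary~\ref{cor:dense} from the preceding results. A reduced space with at most one point has genus zero, connected fibers, no saddles, and only unbranched leaves. So we need only consider reduced surfaces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly \eqref{m1} implies \eqref{m2}. If \eqref{m2} holds, then Proposition~\ref{prop:surface} shows that, for a dense set of $\beta$, the space $\Sigma_\beta$ has genus zero and $g_\beta$ has connected fibers. Proposition~\ref{prop:limit} extends this to every $\beta$, which is \eqref{m3}. Finally, \eqref{m3} implies \eqref{m1} by Proposition~\ref{prop:surface}.
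\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Let $p$ be a tall non-degenerate singular point with a hyperbolic block and connected $T$-stabilizer. Its orbit is critical by Lemma~\ref{lem:local}, and is a saddle by Proposition~\ref{prop:nondeg}. So \eqref{m3} fails by Theorem~\ref{thm:main}.

Now suppose that $\Phi^{-1}(D)$ contains no such point. Critical points of $g$ modulo $\Phi$ are singular points of $f$. Hence, by Proposition~\ref{prop:nondeg}, each critical component over $D$ is a single orbit and is not a saddle. So \eqref{m3} holds by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Conditions \eqref{g1} and \eqref{g3} are equivalent by Propositions~\ref{prop:leaves} and~\ref{prop:limit}, and \eqref{g1} implies \eqref{g2}. Assume \eqref{g2}. By the theorems of Sard and Fubini, for almost every $\beta$ the pair $(\beta,c)$ is a regular value of $f$ for almost every $c$. For these $\beta$, all fibers of $g_\beta$ are connected by Lemma~\ref{lem:interval}. Now \eqref{g1} follows from Proposition~\ref{prop:limit}.
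\end{proof}

\begin{Remark}\label{rmk:generic}
Let $\Phi$ be proper, and let $D$ be a countable dense set of regular values of $\Phi$. For $\beta\in D$, the invariant functions on the compact manifold $\Phi^{-1}(\beta)$ whose critical orbits are all non-degenerate form an open dense set \cite{Was}. Restriction from $M$ to $\Phi^{-1}(\beta)$ is a continuous open map between the Fr\'echet spaces of invariant functions. Hence, for a residual set of invariant functions $g$, all singular points in $\Phi^{-1}(D)$ are non-degenerate. Each such $g$ defines an integrable system, because $\Phi^{-1}(D)$ is dense in $M$. This system satisfies the hypothesis of Corollary~\ref{cor:dense}.
\end{Remark}

\section{Extensions with connected fibers}\label{sec:existence}

In this section we prove Theorem~\ref{thm:existence}. The difficulty is that trivializations of $M/T$ are not smooth at exceptional orbits. We first find one that is smooth outside finitely many points of each fiber. We then obtain $g$ as a sum of step functions that are locally constant near those points, much as one constructs Lyapunov functions \cite{Co}.

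Let $\Phi$ be proper. Then $\Delta:=\Phi(M)$ is convex, the fibers of $\Phi$ are connected, and $\Phi\colon M\to\Delta$ is open \cite{LMTW}. Since the action is effective, $\Delta$ has non-empty interior. Let $B\subseteq\Delta$ be the set of $\beta$ for which $\Sigma_\beta$ is a surface. It is open in $\Delta$ by the comment after Lemma~\ref{lem:product}.

Over an interior point of $\Delta$, openness of $\Phi$ forces each $\Phi_Y$ to be onto. The weights then satisfy a linear relation with positive coefficients, so the model is tall. Thus $B$ contains the interior of $\Delta$, and so is star-shaped about any interior point $\beta_0$. In particular $B$ is connected. Hence $X:=\Phibar^{-1}(B)\to B$ is a topological bundle whose fiber is a closed connected oriented surface $\Sigma$, which we give a smooth structure.

Let $V\subseteq B$ be open. Call a closed subset of $\Phibar^{-1}(V)$ or of $V\times\Sigma$ {\bf thin} if it is finite over each point of $V$. A {\bf good trivialization} over $V$ is a map $F\colon\Phibar^{-1}(V)\to\Sigma$ such that $(\Phibar,F)$ is a homeomorphism onto $V\times\Sigma$, and is a diffeomorphism outside a thin set that contains the exceptional orbits. This condition is local on $V$. By Lemma~\ref{lem:product}, good trivializations exist near every point of $B$.

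\begin{Lemma}\label{lem:good}
There is a good trivialization over $B$.
\end{Lemma}

\begin{proof}
We adapt the usual proof that a bundle over a contractible base is trivial. Choose a locally finite open cover $U_0,U_1,\dots$ of $B$ with good trivializations $F_i$. Choose smooth functions $\phi_i\colon B\to[0,1]$, with compact support in $U_i$, such that $\sum_i\phi_i>0$. We may arrange that all $\phi_i$ with $i\geq1$ vanish on an open ball $B_0\subseteq U_0$ centered at $\beta_0$. After multiplying $\phi_i$ by a small positive constant, the smooth map
\[
r_i\colon B\to B,\qquad r_i(\beta):=\beta+\phi_i(\beta)(\beta_0-\beta),
\]
sends $U_i$ into itself. Let $R_i\colon X\to X$ be the lift of $r_i$ that satisfies $F_i\circ R_i=F_i$ over $U_i$ and is the identity elsewhere.

If $F$ is a good trivialization over $V$, then $F\circ R_i$ is one over $r_i^{-1}(V)$. Indeed, it equals $F$ away from $\supp\phi_i$. Over $U_i$, put $\tau:=F\circ(\Phibar,F_i)^{-1}$. Then $(\Phibar,F\circ R_i)$ is the composition of $(\Phibar,F_i)$ with the homeomorphism
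\[
(\beta,y)\mapsto\big(\beta,\tau(r_i(\beta),y)\big).
\]
The latter is a diffeomorphism outside the preimage of a thin set under $r_i\times\mathrm{id}$, and this preimage is again thin.

Each compact subset of $B$ lies in a compact set $A\subseteq B$ that is star-shaped about $\beta_0$. Every $r_i$ maps $A$ into itself, and all but finitely many are the identity on $A$. So
\[
r:=\cdots\circ r_1\circ r_0\quad\text{and}\quad R:=\cdots\circ R_1\circ R_0
\]
are locally finite compositions. Since $\sum_i\phi_i>0$, the map $r$ moves each $\beta\neq\beta_0$ strictly closer to $\beta_0$. By compactness, $r^k(A)\subseteq B_0$ for all large $k$.

Over $B_0$ we have $R=R_0$, and so $F_0\circ R=F_0$. Therefore $F_0\circ R^k$ is independent of $k$ over $A$ once $k$ is large. These maps fit together to form a good trivialization over $B$.
\end{proof}

Let $\Chat$ be the Riemann sphere. A {\bf polar curve} is a subset of the form $\{a(\theta)e^{i\theta}\}$, where $a$ is a positive continuous $2\pi$-periodic function.

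\begin{Lemma}\label{lem:cover}
There is a smooth branched covering $\pi\colon\Sigma\to\Chat$ such that $0$ and $\infty$ are branch values with one preimage each, and the preimage of every polar curve is connected.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the genus of $\Sigma$. Put $k_j:=1$ for odd $j$ and $k_j:=2$ for even $j$. None of the sums $1+k_1+\dots+k_j$ is divisible by $3$. Consider the compact Riemann surface of
\[
y^3=x(x-1)^{k_1}\cdots(x-\gamma)^{k_\gamma},
\]
with the projection $\pi=x$. This cyclic triple cover is totally branched over $0,1,\dots,\gamma,\infty$ and is unbranched elsewhere. By the Riemann--Hurwitz formula it has genus $\gamma$, so we may identify it with $\Sigma$.

A polar curve meets the positive real axis exactly once. If it misses the branch values, the finite ones it encloses are $0,1,\dots,j$ for some $j$. Its monodromy is then $1+k_1+\dots+k_j\neq0$ in $\Z_3$, so its preimage is connected. If it contains a branch value, then by path lifting each point of its preimage is joined, within the preimage, to the unique point over that value.
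\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $F$ and $\pi$ be given by Lemmas~\ref{lem:good} and~\ref{lem:cover}, and put $G:=\pi\circ F\colon X\to\Chat$. Let $A\subseteq B\times\Chat$ consist of the image under $(\Phibar,G)$ of the thin set of $F$, together with all pairs $(\beta,w)$ in which $w$ is a branch value. Then $A$ is closed, and each slice $A_\beta\subseteq\Chat$ is finite and contains $0$ and $\infty$. Outside the preimage of $A$, the map $(\Phibar,G)$ is a local diffeomorphism.

Fix $(\beta,w)\in(B\times\Chat)\smallsetminus A$. Choose a smooth polar curve $\rho=a(\theta)$ through $w$ that misses $A_\beta$. For small $\delta>0$, the annulus $|\rho-a(\theta)|\leq\delta$ misses $A_{\beta'}$ for all $\beta'$ in an open neighborhood $V$ of $\beta$ in $B$. Let $\kappa\colon\R\to[0,1]$ be smooth and non-decreasing, with $\kappa'(0)>0$, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. Define a smooth function on $\Chat$ by
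\[
\sigma(\rho e^{i\theta}):=\kappa(\rho-a(\theta)).
\]
Let $\phi\geq0$ be a compactly supported smooth function on $\ft^*$ with $\phi(\beta)>0$ and $\Delta\cap\supp\phi\subseteq V$.

Over $V$, the function $\sigma\circ G$ is constant near each point of the preimage of $A$, and is smooth elsewhere. Hence $(\phi\circ\Phibar)(\sigma\circ G)$, extended by zero, defines a compactly supported smooth invariant function on $M$. Moreover, $\phi\,\partial_\rho\sigma$ is non-negative, and it is positive near $(\beta,w)$.

Choose countably many such pairs $(\phi_k,\sigma_k)$ so that at each point of $(B\times\Chat)\smallsetminus A$ some $\phi_k\,\partial_\rho\sigma_k$ is positive. Choose $\epsilon_k>0$ decreasing so quickly that
\[
\Gamma:=\sum_k\epsilon_k\,\phi_k\,\sigma_k\quad\text{and}\quad g:=\sum_k\epsilon_k\,(\phi_k\circ\Phibar)(\sigma_k\circ G)
\]
converge in $C^\infty(\ft^*\times\Chat)$ and in $C^\infty(M)$, respectively.

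For $\beta\in B$ we have $g_\beta=\Gamma(\beta,\cdot)\circ G$. The function $\Gamma(\beta,\cdot)$ has positive radial derivative outside the finite set $A_\beta$, so it is strictly increasing along every ray from $0$ to $\infty$. Apart from $\{0\}$ and $\{\infty\}$, each of its non-empty level sets is thus a compact set meeting every ray exactly once, that is, a polar curve. By Lemma~\ref{lem:cover}, the fibers of $g_\beta$ are connected. By Lemma~\ref{lem:local}, $Z_\beta$ lies in the finite set $\Sigma_\beta\cap G^{-1}(A_\beta)$. For $\beta\in\Delta\smallsetminus B$ the reduced space is a point, so both conclusions hold trivially.

It remains to check that $f=(\Phi,g)$ is an integrable system. The regular values of $\Phi$ in $\Delta$ lie in $B$ and are dense in $\Delta$. Their preimage is dense in $M$ because $\Phi\colon M\to\Delta$ is open. Over each of these values, $f$ is regular outside finitely many orbits, so $f$ is regular on a dense set. The flow of $g$ preserves the compact fibers of $\Phi$, so it is complete.
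\end{proof}

\section{Examples}\label{sec:examples}

In this section we first give a simple system to which Corollary~\ref{cor:dense} applies but Theorem~\ref{thm:ST} does not. We then show that no orbit-by-orbit criterion exists, and finally prove Theorem~\ref{thm:obstruction}.

Let $M':=S^1\times\R\times S^2$, with coordinates $(\theta,s,x,y,z)$, where $x^2+y^2+z^2=1$. Give it the product symplectic form, and let $T=S^1$ rotate $\theta$, with moment map $s$. The involution
\[
(\theta,s,x,y,z)\mapsto(\theta+\pi,s,x,-y,-z)
\]
is free and symplectic and commutes with $T$. The quotient $M$ is a complexity one space with proper moment map $s$, and its reduced spaces $S^2/\Z_2$ are spheres. The points over $(\pm1,0,0)\in S^2$ have stabilizer $\Z_2$; all others have trivial stabilizer.

\begin{Example}
Let $g:=z^2+sx$ on $M$. For $s\neq0$, the critical points on $S^2$ are $(\pm1,0,0)$ and, if $|s|<2$, the two points with $x=s/2$ and $y=0$. The latter are non-degenerate maxima, since
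\[
g=1+s^2/4-(x-s/2)^2-y^2.
\]
At $(\pm1,0,0)$ the quadratic part of $g$ is $z^2\mp\frac s2(y^2+z^2)$. Thus for $s\notin\{0,\pm2\}$ all singular points are non-degenerate, and the hyperbolic ones have stabilizer $\Z_2$. By Corollary~\ref{cor:dense}, all fibers of $(s,g)$ are connected.

Assumption \ref{B} fails at each of the three remaining values. At $s=\pm2$ there is a period-doubling point. It is degenerate, and it is not ephemeral because it is the maximum of the reduced function. At $s=0$ the critical orbits are not isolated.
\end{Example}

\begin{Proposition}\label{prop:pointwise}
Consider the real analytic integrable systems $(s,z^2)$ on $M$ and on $M'$. The system on $M$ satisfies condition \eqref{m3} of Theorem~\ref{thm:main}, and the system on $M'$ does not. However, every $T$-orbit in $M'$ has an invariant neighborhood that is isomorphic, as an integrable system with $T$-action, to an invariant open subset of $M$.
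\end{Proposition}

\begin{proof}
For $0<c\leq1$, the level set $\{z^2=c\}\subset S^2$ has two components, which the involution exchanges. The zero level is connected. This proves the first claim.

Rotations about the $z$-axis are automorphisms of the system on $M'$. So we need only consider orbits that do not lie over $(\pm1,0,0)$. Near such an orbit, the projection $M'\to M$ is an equivariant symplectic embedding that intertwines the two systems.
\end{proof}

The system on $M'$ has no hyperbolic point at all. So Theorem~\ref{thm:ST} becomes false if \ref{B} is simply deleted. The saddle here is the equator of $S^2$; in $M$ it is folded to an arc, which is not a saddle.

We turn to Theorem~\ref{thm:obstruction}, for which we use the classification of Karshon and Tolman \cite{KT2}. Let $M$ now be a compact complexity one space all of whose points are tall, and let $M_{\mathrm{exc}}\subseteq M/T$ be its set of exceptional orbits. By \cite[Proposition 1.2]{KT2}, there is a homeomorphism
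\[
(\Phibar,F)\colon M/T\to\Phi(M)\times\Sigma
\]
for some closed oriented surface $\Sigma$. We need the following special case of \cite[Theorem 1]{KT2}.

\begin{Theorem}[Karshon--Tolman]\label{thm:KT}
Let $M_0$ be a compact complexity one $T$-space all of whose points are tall, and suppose that its moment map identifies $(M_0)_{\mathrm{exc}}$ with a subset $E\subseteq\ft^*$. Given a continuous map $\sigma_0\colon E\to S^2$, there is another such space $M$, with the same moment image $\Delta$, and a homeomorphism $(\Phibar,F)\colon M/T\to\Delta\times S^2$ that takes $M_{\mathrm{exc}}$ to the graph of a map $\sigma\colon E\to S^2$ homotopic to $\sigma_0$.
\end{Theorem}

The spaces below are a variant of \cite[Example 1.12]{KT2}.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
For $x\in\R^{n-1}$ let $\mu(x):=\max(1,|x_1|,|x_2|,|x_3|)$, and define
\begin{align*}
\Delta&:=\{x\in\R^{n-1}\mid|x_i|\leq i+1\text{ for all }i\},\\
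Q&:=\{(x,y)\in\Delta\times\R\mid0\leq y\leq5-\mu(x)\}.
\end{align*}

We first check that $Q$ is a Delzant polytope. It is enough to treat $n=4$, since in general $Q$ is the product of that polytope with intervals. Fix $(x,y)\in Q$; by symmetry, assume that all $x_i\geq0$. Put
\[
I:=\{i\mid x_i=i+1\}\quad\text{and}\quad J:=\{j\mid y=5-x_j\}.
\]
The outward normals of the facets through $(x,y)$ are $e_i$ for $i\in I$ and $e_4+e_j$ for $j\in J$, together with $e_4$ if $y=4$ and $-e_4$ if $y=0$. If $y=4$ then $I=\emptyset$, and if $y=0$ then $J=\emptyset$. In all cases $I\cap J$ has at most one element, because the $x_j$ with $j\in J$ are equal. Consider the vectors $e_i$ for $i\in\{1,2,3\}\smallsetminus J$ and $e_4+e_j$ for $j\in J$. Adjoin $e_k$ if $I\cap J=\{k\}$, and adjoin $e_4$ otherwise. The result is a basis of $\Z^4$ that contains all the normals up to sign, as required.

Let $M_0$ be the symplectic toric manifold with moment polytope $Q$ \cite{De}, and let $T$ be the subtorus with moment map $x$. Since $5-\mu>0$ on $\Delta$, all points of $M_0$ are tall. Over a point of $Q$ that lies only on vertical facets, or on none, we have $N=1$. Over any other point, the exponents of the defining monomial are the absolute values of the last coordinates of the normals of the facets through it. So the exceptional orbits lie over the points on at least two upper facets, and there is one $T$-orbit over each such point.

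The moment map therefore identifies $(M_0)_{\mathrm{exc}}$ with the set $E$ of $x\in\Delta$ at which at least two of the four terms in $\mu(x)$ attain the maximum. This set contains the boundary $S$ of the cube $[-1,1]^3\times\{0\}\subset\Delta$, and $(x_1,x_2,x_3)$ does not vanish on it. Apply Theorem~\ref{thm:KT} to
\[
\sigma_0(x):=\frac{(x_1,x_2,x_3)}{|(x_1,x_2,x_3)|}.
\]
We obtain a compact space $M$ with $M/T\cong\Delta\times S^2$. Its exceptional orbits over $S$ form the graph of a map $\sigma\colon S\to S^2$ that is not null-homotopic.

Suppose that $f=(\Phi,g)$ extends $M$, has connected fibers, and satisfies \ref{B}. By Theorem~\ref{thm:ST} and \cite[Proposition 5.1]{ST2}, each $g_\beta$ is a Morse function without critical points of index $1$, for a suitable smooth structure on the sphere $\Sigma_\beta$. Moreover, its Morse critical points are exactly the critical orbits of purely elliptic type. So there are two such orbits: the unique maximum $s_+(\beta)$ and the unique minimum $s_-(\beta)$. By uniqueness and compactness, the maps $s_\pm\colon\Delta\to S^2$ are continuous.

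The set $S_+:=\{\beta\in S\mid\sigma(\beta)=s_+(\beta)\}$ is closed. We claim that it is also open in $S$. By the normal form theorem for elliptic singularities \cite{El,MZ}, all points near a point of purely elliptic type have purely elliptic type. So if $\beta'\in S$ is close to $\beta\in S_+$, then the orbit $(\beta',\sigma(\beta'))$ has purely elliptic type. It is exceptional, and hence critical by Lemma~\ref{lem:local}. Therefore $\sigma(\beta')$ is $s_+(\beta')$ or $s_-(\beta')$. Since $s_+(\beta)\neq s_-(\beta)$, continuity forces the first alternative. This proves the claim.

As $S$ is connected, either $S_+=S$ or $S_+=\emptyset$. In the first case $\sigma=s_+|_S$. In the second, $\sigma$ is homotopic to $-s_+|_S$. Both $s_+|_S$ and $-s_+|_S$ extend over the cube, so in either case $\sigma$ is null-homotopic. This is a contradiction.
\end{proof}

\end{document}
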